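\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{arguments}{Heuristic arguments}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Operators with exactly preassigned spectrum]{Two-phase periodic elliptic operators with exactly preassigned spectrum}
\author{Claude}
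\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq2$, and let $\Sigma$ be obtained from $[0,\infty)$ by deleting finitely many bounded open intervals whose closures are disjoint and do not contain $0$. We prove that $\Sigma$ is the whole spectrum of an operator $-\dv(\mathbf a\nabla)$ in $L_2(\R^n)$, where the scalar periodic coefficient $\mathbf a$ takes only two values and jumps across a $C^\infty$ hypersurface. The ratio of the two values can be any sufficiently large number. This strengthens a theorem of Khrabustovskyi, in which the gaps are prescribed approximately, in a bounded energy window, by means of two variable coefficients. The main step is to exclude all gaps at high energies. For this we use identical flat waveguides and a small random deformation of the other interfaces.
\end{abstract}

\maketitle

\section*{Introduction}

The starting point of this work is a theorem of A.~Khrabustovskyi \cite{Kh13} on the class $\mathbf L_{\rm per}$ of operators
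$$\mathbf A=-\mathbf b^{-1}\dv(\mathbf a\nabla)\quad\text{in }L_2(\R^n,\mathbf b\,dx),\qquad n\geq2.$$
Here $\mathbf a,\mathbf b$ are measurable $\Z^n$-periodic functions bounded above and below by positive constants. The spectrum $\sigma(\mathbf A)$ is a locally finite union of compact intervals (\emph{bands}), which may be separated by \emph{gaps}. Given $L>0$ and $m$ intervals with disjoint closures in $(0,L)$, the theorem provides a family $\mathbf A^\eps\in\mathbf L_{\rm per}$ with exactly $m$ gaps in $[0,L]$, converging to the given intervals as $\eps\to0$.

The prescribed gaps are thus attained only in the limit of infinite contrast, and the spectrum above $L$ is not controlled. Moreover, each coefficient takes up to $m+1$ values, and the variable density $\mathbf b$ is used to position the gaps. We remove all these restrictions at once.

\begin{theorem}[Main Theorem]\label{th0}
Let $n\geq2$, $m\geq1$ and
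$$0<\alpha_1<\beta_1<\alpha_2<\dots<\alpha_m<\beta_m<\infty.$$
There is $\kappa_0>1$ with the following property. For every $\kappa\geq\kappa_0$ there are a $\Z^n$-periodic open set $\mathbf\Omega\subset\R^n$ with $C^\infty$ boundary and a number $c>0$ such that the operator
$$\mathbf A=-\dv(\mathbf a\nabla)\ \text{ in }L_2(\R^n),\qquad
\mathbf a=\begin{cases}c&\text{in }\mathbf\Omega,\\ \kappa c&\text{in }\R^n\setminus\mathbf\Omega,\end{cases}$$
satisfies
\begin{equation}\label{spec}
\sigma(\mathbf A)=[0,\infty)\setminus\bigcup_{j=1}^m(\alpha_j,\beta_j).
\end{equation}
\end{theorem}

A dilation changes $c$ at the expense of the period. Hence any two materials of sufficiently large contrast can be arranged into a periodic composite with the spectrum \eqref{spec}.

\begin{remark}
That high contrast opens gaps has been known since \cite{FK,HL,Zh}; see also the survey \cite{Ku}. Asymptotic control of gaps, as in \cite{Kh13}, has been obtained for periodic manifolds \cite{Kh12}, Neumann Laplacians \cite{Kh14,KK} and singular Schr\"odinger operators \cite{EK}. Exact control is known for the left endpoints of the first $m$ gaps of quantum graphs \cite{Kh20} and for the spectrum of weighted discrete graphs \cite{KM}.

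Equality \eqref{spec} includes the Bethe--Sommerfeld property: the spectrum contains a half-line. This property holds for smooth periodic Schr\"odinger operators \cite{Pa} and for more general lower order perturbations of powers of the Laplacian \cite{PS}. For a variable principal part, the positive result that we know concerns a separable medium \cite{Vo}. The property can also fail. By \cite{AGQ}, in a suitable class of bounded measurable matrix coefficients in the plane a generic operator has infinitely many gaps.
\end{remark}

\begin{remark}
Neither hypothesis of Theorem \ref{th0} can be dropped.

(i) \emph{The contrast cannot be small.} Let $\lambda_k$ and $\lambda_k^0$ be the band functions of $\mathbf A$ and $-\Delta$, and let $\alpha_j=\max\lambda_k$, $\beta_j=\min\lambda_{k+1}$. Since $-\Delta$ has no gaps, the min-max principle gives
$$\beta_j\leq\kappa c\min\lambda^0_{k+1}\leq\kappa c\max\lambda^0_k\leq\kappa\alpha_j.$$
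So $\kappa\geq\max_j\beta_j/\alpha_j$ is necessary. We do not determine the least possible $\kappa_0$.

(ii) \emph{The theorem is false for $n=1$.} If $\mathbf a$ is a periodic step function on the line, the Hill discriminant is a finite trigonometric sum in $\sqrt\lambda$. If its modulus exceeds $2$ once, then by almost periodicity it does so for arbitrarily large $\lambda$. So one gap forces infinitely many.
\end{remark}

We call the material with the smaller coefficient \emph{soft}. In our medium it forms three kinds of objects. Thin closed shells (\emph{traps}) create the gaps. They are taken from \cite{Kh13}, and, as in \cite{Kh14,EK,KK}, their volumes serve as control parameters. Flat layers (\emph{guides}) carry waves of every high energy. Very thin sheets (\emph{screens}) separate the guides from the traps. The endpoints of the gaps are made exact by a fixed point argument; arguments of this kind go back to \cite{CdV}, see also \cite{Kh20}. The new part of the proof is the treatment of high energies.

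\begin{arguments}
A guide carries a wave of energy $\lambda$ with exponentially small tails. By itself this shows only that the high gaps are exponentially short, because the wave may resonate with another mode of the medium. We therefore put $K$ identical guides in the period cell. As the quasimomentum varies, $K$ eigenvalues approach $\lambda$ together, moving in the same direction. To stop them all, about $K$ other modes with energy very close to $\lambda$ are needed.

Modes that do not feel the traps and screens also live near the guides. For suitable widths of the guides they move in the same direction, so they do no harm. Modes that do feel the traps or screens are split by a generic deformation of these surfaces. Our family of operators has only $2m+1$ relevant parameters, so at most $q=q(n,m)$ such modes can stay together. It remains to take $K>2q$.
\end{arguments}

\section{Construction of the operators and main results}\label{sec1}

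We write $x=(x',x_n)$ and denote the standard basis by $e_1,\dots,e_n$. Put
$$J=2m+2,\qquad q=nJ,\qquad K=2q+1,\qquad P=5K.$$
For small $\eps>0$ put
$$a_-=\eps^4,\quad a_+=\eps^{-10},\quad h=\lceil\eps^{-1}\rceil,\quad
I=[\eps^3,\eps^3+\eps^{10}],\quad \lambda_*=\pi^2\eps^{-2}+\eps^4.$$
The medium will be periodic with respect to the lattice $\mathbb L=\Z^{n-1}\times Ph\Z$. Besides $\eps$, it depends on three parameters $p$, $\mathbf w$ and $\omega$.

\subsection*{Traps}
Let $\mathcal P\subset\R^{2m}$ be a small closed cube centered at $p^*=(\alpha_1,\beta_1,\dots,\alpha_m,\beta_m)$. For $p=(\sigma_1,\mu_1,\dots,\sigma_m,\mu_m)\in\mathcal P$ define the positive numbers
\begin{equation}\label{rho}
\rho_j=(\mu_j-\sigma_j)\prod_{l\neq j}\frac{\mu_l-\sigma_j}{\sigma_l-\sigma_j},\qquad
v_0=\Big(1+\sum_{j=1}^m\frac{\rho_j}{\sigma_j}\Big)^{-1},\qquad v_j=\frac{v_0\rho_j}{\sigma_j}.
\end{equation}
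The formula for $\rho_j$ is that of \cite{Kh13}. Since $v_0+\dots+v_m=1$, the cube $(0,1)^n$ contains smooth convex domains $B_1,\dots,B_m$ with disjoint closures and volumes $v_j(p^*)$. Indeed, one can cut the cube into $m$ boxes of larger volumes and approximate each box from inside.

Let $B_j(p)$ be the dilate of $B_j$, about a fixed interior point, that has volume $v_j(p)$. We take $\mathcal P$ and $\ell\in(0,1/8)$ so small that the sets $B_j(p)$ stay at distance at least $4\ell$ from each other and from the boundary of the cube. For $i\in\Z$ put
\begin{gather*}
B_{ij}=\{(y',h(y_n+i)):\ y\in B_j(p)\},\qquad d_j=\frac{a_-|\partial B_{ij}|}{\sigma_jv_jh},\\
G_{ij}=\{x\in B_{ij}:\ \dist(x,\partial B_{ij})<d_j\},\qquad B^\circ_{ij}=B_{ij}\setminus\overline{G_{ij}}.
\end{gather*}
Here $|\partial B_{ij}|\asymp h$, so $d_j\asymp\eps^4$. The domain $B_{ij}$ satisfies the interior ball condition with a radius of order $\eps$. Hence the core $B_{ij}^\circ$ is smooth and convex, and the normal coordinates in the shell $G_{ij}$ have Jacobian $1+O(\eps^3)$.

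\subsection*{Guides and screens}
Let $\mathbf w=(w_1,\dots,w_5)\in I^5$, extended to all $i\in\Z$ by $w_{i+5}=w_i$. The guides and the screens are
$$W_i=\{x:\ |x_n-ih|<w_i/2\},\qquad S_i=\{x:\ 3\ell h-\eps^{14}<|x_n-ih|<3\ell h\}.$$
Let $\Omega^0$ be the union of all $W_i$, $S_i$, $G_{ij}$ and their $\mathbb L$-translates. Let $\Gamma^0=\partial\Omega^0\setminus\bigcup_i\partial W_i$.

\subsection*{Deformation}
List the vector fields
$$\cos\big(2\pi(\mathbf k'\cdot x'+\mathbf k_nx_n/(Ph))\big)e_l,\quad
\sin\big(2\pi(\mathbf k'\cdot x'+\mathbf k_nx_n/(Ph))\big)e_l\qquad(\mathbf k\in\Z^n,\ 1\leq l\leq n)$$
as $V_1,V_2,\dots$ in order of increasing $|\mathbf k|$. Fix a smooth $1$-periodic function $\chi$ with $\chi(t)=0$ for $\dist(t,\Z)\leq\ell$ and $\chi(t)=1$ for $\dist(t,\Z)\geq2\ell$. Put
$$X_k(x)=\chi(x_n/h)V_k(x),\qquad t_k=\exp\big(-\ln^2(k/\eps)\big),\qquad\mathcal O=\prod_{k=1}^\infty[0,t_k].$$
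For $\omega\in\mathcal O$ let $\Phi_\omega=\mathrm{id}+\sum_k\omega_kX_k$. Since $\|X_k\|_{C^s}\leq C_sk^s$, we have
\begin{equation}\label{Phi}
\|\Phi_\omega-\mathrm{id}\|_{C^s}\leq C_{s,N}\,\eps^N\quad\text{for all }s,N.
\end{equation}
So for small $\eps$ the map $\Phi_\omega$ is a smooth diffeomorphism. It commutes with $\mathbb L$-translations and is the identity in the strips $|x_n-ih|\leq\ell h$. We set
$$\Omega=\Phi_\omega(\Omega^0),\qquad\Gamma=\Phi_\omega(\Gamma^0),\qquad
a=a_-\text{ in }\Omega,\quad a=a_+\text{ outside }\Omega.$$
Let $\A=\A(\eps,p,\mathbf w,\omega)$ be the self-adjoint operator in $L_2(\R^n)$ generated by the form $\int a|\nabla u|^2dx$ on $H^1(\R^n)$.

\begin{theorem}\label{th1}
For small $\eps$ and all $p\in\mathcal P$, $\mathbf w\in I^5$, $\omega\in\mathcal O$,
$$\sigma(\A)\cap[0,\lambda_*]=[0,\lambda_*]\setminus\bigcup_{j=1}^m(\sigma_j^\eps,\mu_j^\eps).$$
The numbers $\sigma_j^\eps,\mu_j^\eps$ depend continuously on $p$, and $|\sigma_j^\eps-\sigma_j|+|\mu_j^\eps-\mu_j|\leq C\eps$ with $C$ independent of $\eps,p,\mathbf w,\omega$.
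\end{theorem}

\begin{theorem}\label{th2}
For every small $\eps$ there are $\mathbf w\in I^5$ and $\omega\in\mathcal O$ such that $[\lambda_*,\infty)\subset\sigma(\A)$ for all $p\in\mathcal P$.
\end{theorem}

Sections \ref{sec2} and \ref{sec3} contain preparatory material. Theorem \ref{th1} is proved in Section \ref{sec4}. Section \ref{sec5} contains the two key lemmas, from which Theorem \ref{th2} is deduced in Section \ref{sec6}. The Main Theorem follows in Section \ref{sec7}.

\section{Preliminaries: fibre operators and polynomial bounds}\label{sec2}

From now on all integrals and norms are taken over one period cell of $\mathbb L$, and $\|\cdot\|_D$ is the norm of $L_2(D)$. For $\theta\in\R^n$ let $H^1_\theta$ consist of all $u\in H^1_{\rm loc}(\R^n)$ such that $e^{-\ii\theta\cdot x}u$ is $\mathbb L$-periodic. The form
$$\fa[u]=\int a|\nabla u|^2dx,\qquad u\in H^1_\theta,$$
generates an operator $\A^\theta$ with eigenvalues $\lambda_1(\theta)\leq\lambda_2(\theta)\leq\dots$ By Floquet--Bloch theory \cite{Ku}, the range of each $\lambda_k$ is a compact interval, and $\sigma(\A)$ is the union of these intervals. We write $E^\theta[s,t]$ for the spectral subspace of $\A^\theta$ corresponding to $[s,t]$. For real $s$,
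\begin{equation}\label{flux}
\fa[e^{\ii sx_1}u]=\fa[u]+s\,\ff[u]+s^2\!\int a|u|^2dx,\qquad\text{where}\quad\ff[u]=2\Im\int a\,\bar u\,\partial_1u\,dx.
\end{equation}
We call $\ff[u]$ the \emph{flux} of $u$.

We cover $[\lambda_*,\infty)$ by the intervals $[R/2,R]$ with
$$R\in\mathcal R=\{2\lambda_*,4\lambda_*,8\lambda_*,\dots\},\qquad\text{and put}\quad\eta=\eta(R)=\exp(-R^{1/4}).$$
The letters $C,c$ denote positive constants that may change from line to line. They never depend on $\eps,R,\lambda,p,\mathbf w,\omega,\theta$. We always assume that $\eps$ is small enough. As $R\geq\eps^{-2}$, every fixed power of $\eps^{-1}$ is at most $R^C$, and $R^C\eta$ is small uniformly in $R\in\mathcal R$.

\begin{lemma}\label{lm-poly}
\begin{enumerate}
\item[(i)] $\A^\theta$ has at most $R^C$ eigenvalues in $[0,2R]$, and $\lambda_k(\theta)\leq(k/\eps)^C$.
\item[(ii)] $\lambda_k$ is Lipschitz in $(p,\theta)$ with constant $(k/\eps)^C$, and is continuous in $\omega$ for the product topology. Replacing $\omega$ by $0$ multiplies $\lambda_k$ by $1+O(\eps^N)$, for every $N$.
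\item[(iii)] Every $u\in E^\theta[0,2R]$ is smooth up to the boundary in each phase. Its derivatives of order at most two are bounded there by $R^C\|u\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by comparison with $-a_\pm\Delta$.

By the construction and \eqref{Phi}, the components of $\partial\Omega$ have disjoint tubular neighbourhoods of width $\eps^{15}$. In balls of this radius they are graphs whose derivatives of order $s$ are at most $\eps^{-C_s}$. Bounds of the same kind hold for the derivatives of their parametrizations with respect to $p$.

Suppose that a diffeomorphism $\Psi$ commuting with $\mathbb L$ carries one medium to another, and that $\|D\Psi-\mathrm{Id}\|_\infty=\delta$ is small. By the min-max principle the corresponding eigenvalues differ by a factor $1+O(\delta)$. This proves the assertions about $\omega$. When $p$ moves with unit speed, we extend the velocity of the interfaces along the normals and cut it off in the tubular neighbourhoods. The resulting field has $C^1$ norm at most $\eps^{-C}$. Its flow, together with (i), gives the Lipschitz bound in $p$. The bound in $\theta$ follows from (i) and the inequality $|\lambda_k(\theta)^{1/2}-\lambda_k(\tilde\theta)^{1/2}|\leq a_+^{1/2}|\theta-\tilde\theta|$.

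Part (iii) is the regularity theorem for transmission problems \cite[Chapter 4]{McL}; we only have to follow its constants. One localizes, flattens the interface, estimates tangential derivatives by difference quotients, and recovers the normal derivatives from the equation on each side. Each step costs a fixed power of $a_+$, of $a_-^{-1}$, and of the norms of the charts and cut-off functions. Thus the $H^{2s}$ norm of $u$ in each phase is at most $\eps^{-C_s}\|(\A^\theta+1)^su\|$. We fix a large $s$ and apply the Sobolev embedding in the same charts.
\end{proof}

\section{Auxiliary lemmas}\label{sec3}

Let $\nu$ be the unit normal to $\partial\Omega$ pointing into $\Omega$, and let $u\in E^\theta[0,2R]$. The function $u$, its tangential gradient $\nabla_{\rm t}u$ and the conormal derivative $a\partial_\nu u$ are continuous across $\partial\Omega$. On $\Gamma$ we define the $\mathbb C^n$-valued function
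$$Tu=(a_+-a_-)^{1/2}\Big(\nabla_{\rm t}u+(a_+a_-)^{-1/2}(a\partial_\nu u)\,\nu\Big).$$
Both one-sided gradients of $u$ on $\Gamma$ are bounded by $R^C|Tu|$. For a smooth real vector field $Z$ put
$$\mathcal M_Zu=2Z\cdot\nabla u+u\dv Z,\qquad
\dot\fa_Z[u;D]=-\Re\int_Da\big(2(DZ)^{\top}\nabla u+u\nabla\dv Z\big)\cdot\nabla\bar u\,dx.$$
The following identity of Rellich type underlies the Hadamard formula for two-phase conductors, cf.\ \cite{CMS}.

\begin{lemma}\label{lm-rellich}
Let $D$ be the torus $\R^n/\mathbb L$, or a part of it bounded by components of $\Gamma$, with outward normal $\mathbf n$. Let $Z$ be smooth in $\overline D$ and vanish near the guides contained in $D$. Then for $u\in E^\theta[0,2R]$ and $\lambda\in\R$,
\begin{multline*}
\dot\fa_Z[u;D]=\int_{\Gamma\cap D}(Z\cdot\nu)|Tu|^2ds-\Re\int_D(\A^\theta u-\lambda u)\,\overline{\mathcal M_Zu}\,dx\\
+\int_{\partial D}\Big((Z\cdot\mathbf n)\big(a|\nabla u|^2-\lambda|u|^2\big)-\Re\big(a\,\partial_{\mathbf n}u\,\overline{\mathcal M_Zu}\big)\Big)ds.
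\end{multline*}
\end{lemma}

\begin{proof}
In a region where $a$ is constant, the identity (without the integral over $\Gamma\cap D$) follows from Green's formula and the relations $\Re(u\overline{\mathcal M_Zu})=\dv(|u|^2Z)$ and
$$\Re(\nabla u\cdot\nabla\overline{\mathcal M_Zu})=\dv(|\nabla u|^2Z)+\Re\big(2(DZ)^\top\nabla u+u\nabla\dv Z\big)\cdot\nabla\bar u.$$
We add these identities over the components of the two phases in $D$. On an interior interface the terms containing $\lambda$, $\dv Z$ or the tangential part of $Z$ cancel. What remains is the sum of $(Z\cdot\mathbf n)\,a(|\nabla_{\rm t}u|^2-|\partial_{\mathbf n}u|^2)$ over the two sides. It equals
$$(Z\cdot\nu)\Big((a_+-a_-)|\nabla_{\rm t}u|^2+(a_-^{-1}-a_+^{-1})|a\partial_\nu u|^2\Big)=(Z\cdot\nu)|Tu|^2.\qedhere$$
\end{proof}

We turn to the guides. Let $a_w(t)=a_-$ for $|t|<w/2$ and $a_w(t)=a_+$ otherwise.

\begin{lemma}\label{lm-guide}
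There is a smooth function $\zeta(\lambda,w)$ of $\lambda\geq\lambda_*$ and $w\in I$ such that, for $\lambda\in[R/2,R]$,
\begin{equation}\label{zeta}
1\leq\zeta\leq R^C,\qquad\partial_w\zeta\geq R^{-C},\qquad|\partial_\lambda\zeta|\leq R^C.
\end{equation}
If $\theta=\zeta(\lambda,w_s)e_1$ with $s\in\{1,\dots,5\}$, then for all $p$ and $\omega$
\begin{equation}\label{Kmodes}
\dim E^\theta[\lambda-\eta^3,\lambda+\eta^3]\geq K.
\end{equation}
\end{lemma}

\begin{proof}
For $\sqrt{\lambda/a_+}<\zeta<\sqrt{\lambda/a_-}$ put
$$\tau=\sqrt{\lambda/a_--\zeta^2},\qquad\gamma=\sqrt{\zeta^2-\lambda/a_+},\qquad
\mathcal W(\lambda,\zeta)=\frac2\tau\arctan\frac{a_+\gamma}{a_-\tau}.$$
As a function of $\zeta$, $\mathcal W$ increases from $0$ to $\infty$, and $\partial_\zeta\mathcal W\geq\mathcal W\zeta/\tau^2$. We define $\zeta(\lambda,w)$ by the equation $\mathcal W=w$.

Then $\tau<\pi/w\leq\pi\eps^{-3}$, and therefore
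$$\zeta^2\geq1+(\lambda-\lambda_*)/a_-,\qquad\gamma^2\geq\tfrac12+\lambda-\lambda_*.$$
Since $\lambda_*\leq10h^2$, we get $\gamma h\geq\sqrt\lambda/5$. Also $\tau\geq1$, for otherwise $\mathcal W\geq\pi/2$. Thus $\zeta,\tau,\gamma\in[1/2,R^C]$. Consequently $R^{-C}\leq\partial_\zeta\mathcal W\leq R^C$ and $|\partial_\lambda\mathcal W|\leq R^C$, which gives \eqref{zeta}.

The equation $\mathcal W=w$ ensures that
$$\phi(t)=\begin{cases}\cos\tau t,&|t|\leq w/2,\\ \cos(\tau w/2)\,e^{-\gamma(|t|-w/2)},&|t|>w/2,\end{cases}$$
solves $-(a_w\phi')'+a_w\zeta^2\phi=\lambda\phi$. Moreover $\int_{-w/2}^{w/2}\phi^2dt\geq w/2$.

Take $w=w_s$, and fix $\chi_0\in C_0^\infty(-\ell,\ell)$ equal to $1$ on $[-\ell/2,\ell/2]$. For each of the $K$ indices $i\equiv s\pmod5$ in a period consider
$$u_i(x)=e^{\ii\zeta x_1}\phi(x_n-ih)\,\chi_0(x_n/h-i),$$
continued $Ph$-periodically in $x_n$. On its support $a=a_w(x_n-ih)$. Hence $u_i$ lies in the domain of $\A^\theta$, and
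$$\|(\A^\theta-\lambda)u_i\|\leq R^Ce^{-\gamma\ell h/3}\|u_i\|\leq R^Ce^{-c\sqrt R}\|u_i\|\leq\eta^3\|u_i\|.$$
The supports are disjoint, so the same bound holds on the span of the $u_i$. The spectral theorem now gives \eqref{Kmodes}.
\end{proof}

For $\xi\in\R^{n-1}$ let $\mathcal L(\xi,w)$ be the operator $f\mapsto-(a_wf')'+a_w|\xi|^2f$ in $L_2(-h,h)$ with Dirichlet conditions. The next lemma provides, at each energy, a guided wave that is not in resonance with any wave of a guide running in the opposite direction.

\begin{lemma}\label{lm-width}
There is $C_0$ such that for every small $\eps$ some $\mathbf w\in I^5$ has the following property. For all $R\in\mathcal R$ and $\lambda\in[R/2,R]$ there is $s\in\{1,\dots,5\}$ such that every $\xi\in\zeta(\lambda,w_s)e_1+2\pi\Z^{n-1}$ satisfies
\begin{gather}
|\xi_1|>R^{-C_0},\label{nr1}\\
\dist\big(\lambda,\sigma(\mathcal L(\xi,w_i))\big)>R^{-C_0}\ \text{ for all }i,\quad\text{if }\xi_1<0.\label{nr2}
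\end{gather}
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_5$ be independent and uniformly distributed in $I$. Fix $R$, $\lambda\in[R/2,R]$ and $\delta\in(0,1)$. We say that $s$ is \emph{$(\lambda,\delta)$-blocked by $s'$} if some $\xi=\zeta(\lambda,w_s)e_1+2\pi\mathbf k$, $\mathbf k\in\Z^{n-1}$, satisfies
$$|\xi_1|\leq\delta,\qquad\text{or}\qquad\xi_1\leq0\ \text{ and }\ |\Lambda_l(\xi,w_{s'})-\lambda|\leq\delta\ \text{ for some }l.$$
Here $\Lambda_l(\xi,w)$ is the $l$-th eigenvalue of $\mathcal L(\xi,w)$, and $s'=s$ is allowed.

We claim that, when all widths other than $w_s$ are fixed, this event has probability at most $R^C\delta^{1/2}$. For the first alternative this follows from \eqref{zeta} and $|I|\geq R^{-C}$. In the second alternative at most $R^C$ pairs $(\mathbf k,l)$ can occur, because $\Lambda_l\geq a_-(|\xi|^2+(\pi l/2h)^2)$. Fix such a pair, and suppose that the alternative holds for two values $w_s<\tilde w_s$. The corresponding vectors satisfy $\xi_1<\tilde\xi_1\leq0$. Since $a_w$ is non-increasing in $w$, the min-max principle gives
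$$2\delta\geq\Lambda_l(\xi,w_{s'})-\Lambda_l(\tilde\xi,\tilde w_{s'})\geq a_-(\xi_1^2-\tilde\xi_1^2)\geq a_-(\tilde\xi_1-\xi_1)^2,$$
where $\tilde w_{s'}=w_{s'}$ if $s'\neq s$. By \eqref{zeta}, $\tilde w_s-w_s\leq R^C\delta^{1/2}$. This proves the claim.

Suppose that every $s$ is blocked by some index $b(s)$. For a given map $b$ choose
$$s_1=1,\qquad s_2\notin\{s_1,b(s_1)\},\qquad s_3\notin\{s_1,b(s_1),s_2,b(s_2)\}.$$
Integrate over $w_{s_3}$, then over $w_{s_2}$, then over $w_{s_1}$, and sum over the $5^5$ maps $b$. We find that all five indices are $(\lambda,\delta)$-blocked with probability at most $R^C\delta^{3/2}$.

We have $|\Lambda_l(\xi,w)-\Lambda_l(\tilde\xi,w)|\leq a_+\big||\xi|^2-|\tilde\xi|^2\big|$. Together with \eqref{zeta}, this shows that a $(\lambda,\delta)$-blocked index is $(\tilde\lambda,R^C\delta)$-blocked whenever $\tilde\lambda\in[R/2,R]$ and $|\tilde\lambda-\lambda|\leq\delta$. Now use a $\delta$-net in $[R/2,R]$. The probability that all five indices are blocked for \emph{some} $\lambda\in[R/2,R]$ is at most $R^C\delta^{1/2}$. For $\delta=R^{-C_0}$ with $C_0$ large this is at most $R^{-1}$. Since $\sum_{R\in\mathcal R}R^{-1}<1$, the required $\mathbf w$ exists.
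\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec4}

As in \cite{EK,KK}, the low spectrum is governed by a finite-dimensional problem. For $z=(z_0,\dots,z_m)\in\mathbb C^{m+1}$ put
$$\fm[z]=\sum_{j=1}^m\sigma_jv_j|z_j-z_0|^2,\qquad|z|_v^2=\sum_{j=0}^mv_j|z_j|^2.$$
On the subspace $z_0=0$, the eigenvalues of $\fm$ with respect to $|\cdot|_v$ are $\sigma_1,\dots,\sigma_m$. On the whole space they are $\mu_0:=0,\mu_1,\dots,\mu_m$. Indeed, the vector with $z_0=1$ and $z_j=\sigma_j/(\sigma_j-\lambda)$ is an eigenvector with eigenvalue $\lambda$ whenever
$$0=\lambda\Big(1+\sum_{j=1}^m\frac{\rho_j}{\sigma_j-\lambda}\Big)=\lambda\prod_{j=1}^m\frac{\mu_j-\lambda}{\sigma_j-\lambda}.$$
The second equality is the partial fraction expansion, by \eqref{rho}.

We shall prove the following estimates, in which $\theta$ is arbitrary:
\begin{align}
\lambda_{jP}(\theta)&\leq\sigma_j+C\eps&&(1\leq j\leq m),\label{e1}\\
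\lambda_{(j+1)P}(0)&\leq\mu_j+C\eps&&(0\leq j\leq m),\label{e2}\\
\lambda_{jP+1}(\theta)&\geq\mu_j-C\eps&&(1\leq j\leq m),\label{e3}\\
\lambda_{jP+1}(\pi e_1)&\geq\sigma_{j+1}-C\eps&&(0\leq j<m),\label{e4}\\
\lambda_{mP+1}(\pi e_1)&\geq\lambda_*.\label{e5}
\end{align}
They imply the theorem. For $j<m$, each band with number $jP+1,\dots,(j+1)P$ contains $[\mu_j+C\eps,\sigma_{j+1}-C\eps]$ and lies in $[\mu_j-C\eps,\sigma_{j+1}+C\eps]$. So these $P$ bands form a single interval, which starts at $0$ when $j=0$. The band with number $mP+1$ starts at $\mu_m+O(\eps)$ and reaches $\lambda_*$. We may therefore take $\sigma_j^\eps=\max\lambda_{jP}$ and $\mu_j^\eps=\min\lambda_{jP+1}$. These numbers are continuous in $p$ by Lemma \ref{lm-poly}(ii).

By the same lemma it suffices to treat $\omega=0$, provided that we prove \eqref{e5} with $\lambda_*+\eps^4$ in place of $\lambda_*$. For $i=0,\dots,P-1$ let
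$$Y_i=(0,1)^{n-1}\times\big(ih+w_i/2,\ (i+1)h-w_{i+1}/2\big)$$
be the part of the cell between two consecutive guides. For $\mathbf z=(z_{ij})\in(\mathbb C^{m+1})^P$ we write $z_i=(z_{i0},\dots,z_{im})$, $\fm[\mathbf z]=\sum_i\fm[z_i]$ and $|\mathbf z|_v^2=\sum_i|z_i|_v^2$.

\subsection{Upper bounds}
Given $\mathbf z$, let $u=z_{i0}$ in $Y_i\setminus\bigcup_jB_{ij}$ and $u=z_{ij}$ in $B_{ij}^\circ$. Interpolate linearly along the normals in the shells and the guides. This defines a periodic function, and by the choice of $d_j$
$$\fa[u]\leq(1+C\eps)\,h\,\fm[\mathbf z]+C\eps|\mathbf z|_v^2,\qquad\|u\|^2\geq(1-C\eps)\,h\,|\mathbf z|_v^2.$$
The min-max principle gives \eqref{e2}. If all $z_{i0}$ vanish, then $u$ is supported in the traps and can be continued from the cell to an element of any $H^1_\theta$. This gives \eqref{e1}.

\subsection{Lower bounds}
Let $u\in H^1_\theta$ and $\mathcal E_i=\int_{Y_i}a|\nabla u|^2dx$. Put
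$$F_i=\{x\in Y_i:\ 3\ell h<x_n-ih<(1-3\ell)h\}\setminus\bigcup_j\overline{B_{ij}}.$$
Let $z_{i0}$ and $z_{ij}$ be the mean values of $u$ over $F_i$ and $B_{ij}^\circ$. After $x_n$ is divided by $h$, these domains satisfy the Poincar\'e and trace inequalities with uniform constants. Undoing the scaling, we get
\begin{equation}\label{poinc}
\|u-z\|_D^2+\|u-z\|_{\partial D}^2\leq Ch^2\|\nabla u\|_D^2\leq C\eps^8\mathcal E_i
\end{equation}
for $(D,z)=(F_i,z_{i0})$ and $(D,z)=(B_{ij}^\circ,z_{ij})$.

On a vertical segment joining the top or bottom of $F_i$ to the adjacent guide we have $\int a^{-1}dx_n\leq h/a_++\eps^{14}/a_-\leq C\eps^9$. By \eqref{poinc} and the Cauchy inequality,
\begin{equation}\label{section}
\int|u(x',t)-z_{i0}|^2dx'\leq C\eps^8\mathcal E_i
\end{equation}
on every horizontal section of $\overline{Y_i}$ above or below $F_i$.

Integration along the normals in a shell gives
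\begin{gather*}
\|u\|_{G_{ij}}^2\leq C\big(d_j\|u\|^2_{\partial B_{ij}}+d_j^2\|\nabla u\|^2_{G_{ij}}\big)\leq C\eps^4\big(h|z_{i0}|^2+\mathcal E_i\big),\\
\frac{a_-}{d_j}\int_{\partial B_{ij}}|u(x+d_j\nu)-u(x)|^2ds\leq(1+C\eps^3)\int_{G_{ij}}a|\nabla u|^2dx.
\end{gather*}
Recall that $a_-|\partial B_{ij}|/d_j=\sigma_jv_jh$ and $a_-/d_j\leq C$. Using \eqref{poinc}, \eqref{section} and the triangle inequality, we obtain
\begin{equation}\label{storey}
h\,\fm[z_i]\leq(1+C\eps)\,\mathcal E_i,\qquad
\|u\|_{Y_i}\leq(1+C\eps)\,h^{1/2}|z_i|_v+C\eps^2\mathcal E_i^{1/2}.
\end{equation}
In a guide we subtract from $u$ the function linear in $x_n$ with the same boundary values. This does not increase $\|\partial_nu\|_{W_i}$, so
\begin{equation}\label{guide}
\|u\|_{W_i}\leq\pi^{-1}w_i\|\partial_nu\|_{W_i}+w_i^{1/2}\|u\|_{\partial W_i}.
\end{equation}
From \eqref{section}--\eqref{guide} we conclude that
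\begin{equation}\label{total}
h\,\fm[\mathbf z]\leq(1+C\eps)\,\fa[u],\qquad\|u\|\leq(1+C\eps)\,h^{1/2}|\mathbf z|_v+C\eps\,\fa[u]^{1/2}.
\end{equation}

Require each $z_i$ to be orthogonal to the first $j$ eigenvectors of $\fm$. These are $jP$ linear conditions on $u$, and they imply $\fm[\mathbf z]\geq\mu_j|\mathbf z|^2_v$. Now \eqref{total} gives \eqref{e3}.

Next let $\theta=\pi e_1$. The traces of $u$ on the faces $x_1=0$ and $x_1=1$ of $F_i$ are opposite, and these faces have area at least $h/4$. Hence \eqref{poinc} yields
\begin{equation}\label{z0}
h|z_{i0}|^2\leq C\eps^8\mathcal E_i.
\end{equation}
Impose the $jP$ conditions $z_{i1}=\dots=z_{ij}=0$. If $j<m$, then $\sigma_{j+1}^{1/2}|z_i|_v\leq\fm[z_i]^{1/2}+C|z_{i0}|$. So \eqref{e4} follows from \eqref{total} and \eqref{z0}.

If $j=m$, put $\mathcal E=\sum_i\mathcal E_i$ and $W=\bigcup_iW_i$. By \eqref{section}, \eqref{storey} and \eqref{z0},
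$$\sum_i\|u\|^2_{Y_i}\leq C\eps^4\mathcal E,\qquad\|u\|^2_{\partial W}\leq C\eps^8\mathcal E.$$
We square \eqref{guide}, using $(s+t)^2\leq(1+\eps^7)s^2+2\eps^{-7}t^2$ and $w_i\leq\eps^3(1+\eps^7)$. This gives
$$a_-\|\partial_nu\|_W^2\geq(\pi^2\eps^{-2}-C\eps^5)\|u\|_W^2-C\eps^2\mathcal E.$$
Antiperiodicity in $x_1$ gives $a_-\|\partial_1u\|_W^2\geq\pi^2\eps^4\|u\|_W^2$. Altogether,
$$\fa[u]\geq(\pi^2\eps^{-2}+\pi^2\eps^4-C\eps^5)\|u\|_W^2+\tfrac12\mathcal E\geq(\lambda_*+\eps^4)\|u\|^2.$$
This proves \eqref{e5} and Theorem \ref{th1}.\qed

\section{Structure of narrow spectral subspaces}\label{sec5}

From now on $\mathbf w$ is the vector given by Lemma \ref{lm-width}.

\subsection{Functions with small $Tu$ have positive flux}

\begin{lemma}\label{lm-flux}
There is $C_1$ such that the following holds for all $p$ and $\omega$. Let $R\in\mathcal R$ and $\lambda\in[R/2,R]$. Let $s$ be as in Lemma \ref{lm-width}, and let $\theta=\zeta(\lambda,w_s)e_1$. If $u\in E^\theta[\lambda-\eta,\lambda+\eta]$ and $\|Tu\|_\Gamma\leq R^{-C_1}\|u\|$, then
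$$\ff[u]\geq R^{-C_1}\|u\|^2.$$
\end{lemma}

\begin{proof}
Let $\|u\|=1$ and $\delta=\|Tu\|_\Gamma+\eta\leq1$. It suffices to prove that
\begin{equation}\label{fluxest}
\ff[u]\geq2a_-R^{-C_0}-R^C\delta^{1/2}.
\end{equation}
By \eqref{Phi}, the two faces of $\Phi_\omega(S_i)$ that are turned towards the guide $W_i$ are graphs $x_n=g_i^\pm(x')$ with $|\nabla g_i^\pm|\leq1$. They divide the torus $\R^n/\mathbb L$ into the layers
$$U_i=\{g_i^-<x_n<g_i^+\},\qquad Q_i=\{g_i^+<x_n<g_{i+1}^-\},\qquad i=0,\dots,P-1.$$
In $U_i$ we have $a=a_{w_i}(x_n-ih)$, while $Q_i$ contains no guide.

Let $f_i^\pm(x')=u(x',g_i^\pm(x'))$. Then $\|\nabla f_i^\pm\|\leq C\delta$. All frequencies of the quasiperiodic function $f_i^\pm$ satisfy \eqref{nr1}, so $\|f_i^\pm\|\leq R^{C_0}\|\partial_1f_i^\pm\|$. Hence
\begin{equation}\label{cauchy}
\|u\|_{\partial U_i}+\|\nabla u\|_{\partial U_i}\leq R^C\delta,
\end{equation}
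where the gradient may be taken from either side.

\emph{The layers $Q_i$.} Apply Lemma \ref{lm-rellich} with $D=Q_i$ and $Z=(x_n-ih)e_n$. The left-hand side is $-2\int_{Q_i}a|\partial_nu|^2dx$. By \eqref{cauchy} and the definition of $\delta$, the right-hand side is $O(R^C\delta)$. Integrating in $x_n$ from $\partial Q_i$ and using \eqref{cauchy} again, we obtain
\begin{equation}\label{Qsmall}
\|u\|^2_{Q_i}\leq R^C\delta.
\end{equation}
In particular, $Q_i$ contributes $O(R^C\delta^{1/2})$ to $\ff[u]$.

\emph{The layers $U_i$.} Let $\mathcal L_i$ be the operator $-\dv(a_{w_i}(x_n-ih)\nabla)$ in the strip $|x_n-ih|<h$, with Dirichlet conditions on its boundary and $\theta$-quasiperiodic conditions in $x'$. It is the orthogonal sum of the operators $\mathcal L(\xi,w_i)$ over $\xi\in\zeta(\lambda,w_s)e_1+2\pi\Z^{n-1}$.

Define $\tilde u=u$ in $U_i$, and
$$\tilde u(x)=f_i^\pm(x')\max\{0,\,1-|x_n-g_i^\pm(x')|\}$$
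in the parts of the strip above and below $U_i$. Then $\tilde u$ lies in the form domain of $\mathcal L_i$, and its $H^1$ norm outside $U_i$ is at most $R^C\delta$. Green's formula in $U_i$, \eqref{cauchy} and the trace inequality give
\begin{equation}\label{weak}
\Big|\int\big(a_{w_i}\nabla\tilde u\cdot\nabla\bar\psi-\lambda\tilde u\bar\psi\big)dx\Big|\leq R^C\delta\,\|(\mathcal L_i+1)^{1/2}\psi\|
\end{equation}
for every $\psi$ in that form domain.

Write $\tilde u=\sum_\xi e^{\ii\xi\cdot x'}\tilde u_\xi(x_n)=\tilde u_++\tilde u_-$, where $\tilde u_\pm$ collects the terms with $\pm\xi_1>0$. On the invariant subspace corresponding to $\xi_1<0$ we have $|\mathcal L_i-\lambda|\geq R^{-C}(\mathcal L_i+1)$, by \eqref{nr2}. Taking $\psi=\operatorname{sign}(\mathcal L_i-\lambda)\tilde u_-$ in \eqref{weak}, we get $\|\tilde u_-\|_{H^1}\leq R^C\delta$. Therefore, by \eqref{nr1},
$$2\Im\int_{U_i}a\,\bar u\,\partial_1u\,dx=2\sum_\xi\xi_1\int a_{w_i}|\tilde u_\xi|^2dx_n+O(R^C\delta^2)\geq2a_-R^{-C_0}\|u\|^2_{U_i}-R^C\delta^2.$$
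Summing over $i$ and using \eqref{Qsmall}, we arrive at \eqref{fluxest}.
\end{proof}

\subsection{There are few functions with large $Tu$}

The next lemma plays the role of a Minami estimate \cite{Mi}. The sum of the lowest eigenvalues is a semiconcave function of $\omega$, and a large cluster of eigenvalues makes it nearly singular in many directions. We use a quantitative form of the classical fact that such singularities occupy a set of large codimension \cite{AK,Za}. Bernard and Contreras \cite{BC} used that fact in a similar way, to bound the number of minimizing measures in generic families of Lagrangians.

\begin{lemma}\label{lm-mult}
For every small $\eps$ there is $\omega\in\mathcal O$ with the following property. Let $p\in\mathcal P$, $\zeta\in\R$, $R\in\mathcal R$ and $\lambda\in[R/2,R]$. Then every subspace of $E^{\zeta e_1}[\lambda-\eta,\lambda+\eta]$ on which $\|Tu\|_\Gamma\geq R^{-C_1}\|u\|$ has dimension at most $q$.
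\end{lemma}

\begin{proof}
We give $\mathcal O$ the product of the uniform probability measures. We may assume that $\zeta\in[0,2\pi]$. Put
$$f_r(\omega)=f_r(\omega;p,\zeta)=\lambda_1(\zeta e_1)+\dots+\lambda_r(\zeta e_1).$$
Fix $R$. Suppose that the assertion fails for some $\omega,p,\zeta,\lambda$ and a subspace $E'$ with $\dim E'>q=nJ$.

In Steps 1--3 we show the following, with $M=R^{C_2}$ for a suitable constant $C_2$. There are an integer $r\leq M$, a set $\mathcal K$ of $J$ positive integers not exceeding $M$, and a vector $g\in\R^{\mathcal K}$ with $|g|\leq M$, such that
\begin{equation}\label{peak}
f_r(\omega+y)\leq f_r(\omega)+2\eta+g\cdot y-M^{-1}|y|+M|y|^2
\end{equation}
for all $y\in\R^{\mathcal K}$ with $\omega+y\in\mathcal O$. Here $y$ is regarded as a sequence supported in $\mathcal K$.

\emph{Step 1: variation of the form.} Let $Z_k=X_k\circ\Phi_\omega^{-1}$ and
$$\Psi_y=\Phi_{\omega+y}\circ\Phi_\omega^{-1}=\mathrm{id}+\sum_ky_kZ_k.$$
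The map $u\mapsto((\det D\Psi_y)^{-1/2}u)\circ\Psi_y^{-1}$ is unitary in $L_2$ and preserves $H^1_{\zeta e_1}$. It pulls the form of the medium $\omega+y$ back to
$$\fa_y[u]=\int a\,\Big|(D\Psi_y)^{-\top}\Big(\nabla u-\tfrac12u\,\nabla\ln\det D\Psi_y\Big)\Big|^2dx,$$
where $a$ is the coefficient of the medium $\omega$. Let $g_k(u)=\dot\fa_{Z_k}[u;\R^n/\mathbb L]$; this is the derivative of $\fa_y[u]$ in $y_k$ at $y=0$.

Suppose that $y$ is supported in $\{1,\dots,N\}$ and $\omega+y\in\mathcal O$. By \eqref{Phi}, the maps $\Psi_{ty}$, $0\leq t\leq1$, are $C^2$-close to the identity. For a unit vector $u\in E^{\zeta e_1}[0,2R]$, Taylor's formula gives
\begin{equation}\label{taylor}
\Big|\fa_y[u]-\fa[u]-\sum_ky_kg_k(u)\Big|\leq(RN)^C|y|^2,\qquad|g_k(u)|\leq(Rk)^C.
\end{equation}
If moreover $u\in E'$, then by Lemma \ref{lm-rellich}
\begin{equation}\label{hadamard}
g_k(u)=\int_\Gamma(Z_k\cdot\nu)|Tu|^2ds+O\big((Rk)^C\eta\big).
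\end{equation}

\emph{Step 2: a non-degenerate simplex.} We choose inductively unit vectors $u_1,\dots,u_{J+1}\in E'$ and points $x^1,\dots,x^J\in\Gamma$ such that
$$Tu_l(x^j)=0\quad(j<l),\qquad|Tu_j(x^j)|\geq R^{-C}.$$
The vector $u_l$ exists because it is subject to at most $nJ$ linear conditions. The point $x^j$ exists because $\|Tu_j\|_\Gamma\geq R^{-C_1}$ and $|\Gamma|\leq Ch$. The matrix
\begin{equation}\label{matrix}
\big(|Tu_l(x^j)|^2-|Tu_{J+1}(x^j)|^2\big)_{l,j=1}^J
\end{equation}
is triangular, with determinant at least $R^{-C}$. By Lemma \ref{lm-poly}(iii), the periodic functions $|Tu_l|^2$ have norms at most $R^C$ in $C^1(\Gamma)$.

Let $\varrho=R^{-C_3}$, where $C_3$ will be chosen large. Take a periodic bump function $\psi_j\geq0$, supported in the $\varrho$-neighbourhood of $x^j+\mathbb L$, such that
$$\int_\Gamma\psi_j\,\nu(x^j)\cdot\nu\,ds=1,\qquad\|\psi_j\|_{C^1}\leq C\varrho^{-n}.$$
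The integrand here is non-negative. Approximate the field $(\psi_j\circ\Phi_\omega)\,\nu(x^j)$ uniformly within $\varrho$ by a Fej\'er mean $\sum_{k\leq N}c_{jk}V_k$. This is possible with $N$ and all $|c_{jk}|$ at most $(R/\varrho)^C$. Since $\chi(x_n/h)=1$ on $\Gamma^0$, we have $\sum_kc_{jk}Z_k=\psi_j\nu(x^j)+O(\varrho)$ on $\Gamma$. Now \eqref{hadamard} gives
$$\sum_{k\leq N}c_{jk}\,g_k(u_l)=|Tu_l(x^j)|^2+O(R^C\varrho)+O\big((R/\varrho)^C\eta\big),$$
with $C$ independent of $C_3$.

Fix $C_3$ so large that the matrix with entries $\sum_kc_{jk}(g_k(u_l)-g_k(u_{J+1}))$ has determinant at least half that of \eqref{matrix}. From now on $N\leq R^C$ and $|c_{jk}|\leq R^C$. By the Cauchy--Binet formula there is $\mathcal K\subset\{1,\dots,N\}$ with $J$ elements such that
$$\Big|\det\big(g_k(u_l)-g_k(u_{J+1})\big)_{k\in\mathcal K,\ l\leq J}\Big|\geq R^{-C}.$$
Write $\mathbf g(u)=(g_k(u))_{k\in\mathcal K}$. The simplex with vertices $\mathbf g(u_1),\dots,\mathbf g(u_{J+1})$ has volume at least $R^{-C}$, and its vertices have norm at most $R^C$. So it contains a ball of radius $R^{-C}$ with some center $g_*$, $|g_*|\leq R^C$. Consequently
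\begin{equation}\label{simplex}
\min_l\,\mathbf g(u_l)\cdot y\leq g_*\cdot y-R^{-C}|y|,\qquad y\in\R^{\mathcal K}.
\end{equation}

\emph{Step 3: proof of \eqref{peak}.} Let $\varphi_1,\dots,\varphi_{r-1}$ be orthonormal eigenfunctions corresponding to all eigenvalues below $\lambda-\eta$. By Lemma \ref{lm-poly}(i), $r\leq R^C$. For each $l$ the system $\varphi_1,\dots,\varphi_{r-1},u_l$ is orthonormal, and $\fa[u_l]\leq\lambda+\eta\leq\lambda_r(\zeta e_1)+2\eta$.

By Ky Fan's principle, $f_r(\omega+y)$ is at most the sum of the values of $\fa_y$ on any orthonormal system of $r$ functions. So \eqref{taylor} gives, for each $l$,
$$f_r(\omega+y)\leq f_r(\omega)+2\eta+\Big(\sum_{i<r}\mathbf g(\varphi_i)+\mathbf g(u_l)\Big)\cdot y+R^C|y|^2.$$
Minimizing over $l$ and using \eqref{simplex}, we obtain \eqref{peak} with $g=g_*+\sum_{i<r}\mathbf g(\varphi_i)$.

\emph{Step 4: the probability of \eqref{peak}.} By Lemma \ref{lm-poly}(ii), the functions $f_r$ with $r\leq M$ are $R^C$-Lipschitz in $(p,\zeta)$, uniformly in $\omega$. Hence there is a fixed net of at most $R^C\eta^{-(2m+1)}$ points in $\mathcal P\times[0,2\pi]$ such that \eqref{peak}, with $3\eta$ in place of $2\eta$, remains true when $(p,\zeta)$ is moved to the nearest point of the net.

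Fix a point of the net, a number $r$ and a set $\mathcal K$. Let $\mathcal B$ be the set of all $\omega$ for which this weakened inequality holds with some $g=g(\omega)$, $|g|\leq M$. The set $\mathcal B$ is closed. Freeze the coordinates of $\omega$ outside $\mathcal K$, and put
$$\hat g(\omega)=g(\omega)-2M(\omega_k)_{k\in\mathcal K}.$$
Then $|\hat g|\leq2M$. If $\omega$ and $\tilde\omega=\omega+y$ both lie in this slice of $\mathcal B$, then adding their two inequalities gives
$$0\leq6\eta+\big(\hat g(\omega)-\hat g(\tilde\omega)\big)\cdot y-2M^{-1}|y|.$$
Thus $|\hat g(\omega)-\hat g(\tilde\omega)|\leq M^{-1}$ implies $|y|\leq6M\eta$. The ball $|\hat g|\leq2M$ can be split into $CM^{2J}$ sets of diameter at most $M^{-1}$. So the slice has Lebesgue measure at most $CM^{3J}\eta^J$. Since $t_k\geq\exp(-C\ln^2R)$ for $k\leq M$, Fubini's theorem shows that $\mathcal B$ has probability at most $\eta^J\exp(C\ln^2R)$.

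Now sum over the points of the net and over the at most $R^C$ choices of $(r,\mathcal K)$. As $J=2m+2$, the $\omega$ for which the lemma fails at the given $R$ lie in a set of probability at most
$$\eta\exp(C\ln^2R)=\exp(C\ln^2R-R^{1/4}).$$
For small $\eps$ the sum of these numbers over $R\in\mathcal R$ is less than $1$.
\end{proof}

\section{End of proof of Theorem \ref{th2}}\label{sec6}

Let $\mathbf w$ and $\omega$ be given by Lemmas \ref{lm-width} and \ref{lm-mult}. Let $p\in\mathcal P$ and $\lambda\geq\lambda_*$. Choose $R\in\mathcal R$ with $\lambda\in[R/2,R]$, and take $\theta=\zeta(\lambda,w_s)e_1$ as in Lemma \ref{lm-flux}.

Diagonalizing the form $\|Tu\|^2_\Gamma$ on $E=E^\theta[\lambda-\eta,\lambda+\eta]$, we obtain an orthogonal decomposition $E=E_0\oplus E_1$ such that
$$\|Tu\|_\Gamma\leq R^{-C_1}\|u\|\ \text{ on }E_0,\qquad\|Tu\|_\Gamma\geq R^{-C_1}\|u\|\ \text{ on }E_1.$$
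By Lemma \ref{lm-mult}, $\dim E_1\leq q$.

Any $u\in H^1_\theta$ orthogonal to $E_1$ can be written as $u=u_0+u'$ with $u_0\in E_0$ and $u'\perp E$. Put $\|u\|_*^2=\fa[u]+\|u\|^2$. The Hermitian form $\ff$ is bounded by $R^C$ in this norm, and $\|u_0\|_*^2\leq2R\|u_0\|^2$. Lemma \ref{lm-flux} and the Cauchy inequality therefore give
\begin{equation}\label{fpos}
\ff[u]\geq\tfrac12R^{-C_1}\|u_0\|^2-R^C\|u'\|_*^2.
\end{equation}

Let $r$ be the number of eigenvalues of $\A^\theta$ below $\lambda-\eta^3$. Put
$$\mathcal V_-=E^\theta[0,\lambda+\eta^3]\cap E_1^\perp,\qquad
\mathcal V_+=H^1_\theta\cap E^\theta[\lambda-\eta^3,\infty)\cap E_1^\perp.$$
By \eqref{Kmodes}, $\dim\mathcal V_-\geq r+K-q=r+q+1$. The codimension of $\mathcal V_+$ in $H^1_\theta$ is at most $r+q$.

If $t\geq0$ and $|t-\lambda|\geq\eta$, then $|t-\lambda|\geq\eta(t+1)/(2R)$. Hence, by the spectral theorem,
$$\pm\big(\fa[u]-\lambda\|u\|^2\big)\geq-\eta^3\|u_0\|^2+\frac{\eta}{2R}\|u'\|_*^2,\qquad u\in\mathcal V_\pm.$$
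Combining this with \eqref{flux} and \eqref{fpos}, we find for $u\in\mathcal V_\pm$ that
\begin{multline*}
\pm\big(\fa[e^{\pm\ii\eta^2x_1}u]-\lambda\|u\|^2\big)\geq
\Big(\tfrac12R^{-C_1}\eta^2-\eta^3-a_+\eta^4\Big)\|u_0\|^2\\
+\Big(\frac\eta{2R}-R^C\eta^2-a_+\eta^4\Big)\|u'\|_*^2\geq0.
\end{multline*}
Multiplication by $e^{\pm\ii\eta^2x_1}$ maps $H^1_\theta$ onto $H^1_{\theta\pm\eta^2e_1}$ and preserves the $L_2$ norm. So the min-max principle yields
$$\lambda_{r+q+1}(\theta-\eta^2e_1)\leq\lambda\leq\lambda_{r+q+1}(\theta+\eta^2e_1).$$
Thus $\lambda$ lies in the band with number $r+q+1$. Theorem \ref{th2} is proved.\qed

\section{Proof of the Main Theorem}\label{sec7}

Let $\kappa$ be large and put $\eps=\kappa^{-1/14}$, so that $a_+/a_-=\kappa$. Take $\mathbf w$ and $\omega$ from Theorem \ref{th2}; they do not depend on $p$. By Theorem \ref{th1} the map
$$\mathcal F(p)=(\sigma_1^\eps,\mu_1^\eps,\dots,\sigma_m^\eps,\mu_m^\eps)$$
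is continuous on $\mathcal P$ and satisfies $|\mathcal F(p)-p|\leq C\eps$. For small $\eps$ the map $p\mapsto p^*+p-\mathcal F(p)$ therefore sends $\mathcal P$ into itself. By Brouwer's theorem there is $p\in\mathcal P$ with $\mathcal F(p)=p^*$. For this $p$, Theorems \ref{th1} and \ref{th2} give
$$\sigma(\A)=[0,\infty)\setminus\bigcup_{j=1}^m(\alpha_j,\beta_j).$$

The set $\Omega$ has smooth boundary and is $Ph\Z^n$-periodic. Put
$$\mathbf\Omega=(Ph)^{-1}\Omega,\qquad\mathbf a(x)=(Ph)^{-2}a(Phx),\qquad c=(Ph)^{-2}a_-.$$
Then $\mathbf a$ is $\Z^n$-periodic and has the required form, and $-\dv(\mathbf a\nabla)$ is unitarily equivalent to $\A$. Theorem \ref{th0} is proved.\qed

\end{document}
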